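\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Be{\operatorname{Be}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\cont{\vartriangleleft}
\newcommand\pp{\mathbf p}
\newcommand\rr{\mathbf r}
\newcommand\vv{\mathbf v}
\newcommand\xx{\mathbf x}
\newcommand\yy{\mathbf y}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
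\newcommand\gk{\kappa}
\newcommand\gam{\gamma}
\newcommand\rc{\rho_\square}
\newcommand\cn[1]{\|#1\|_\square}
\newcommand\ett[1]{\mathbf 1[#1]}
\newcommand\tL{\widetilde L}
\newcommand\tD{\widetilde D}
\newcommand\tS{\widetilde S}

\begin{document}
\title[Equivalence of random graphs with hidden types]
{Asymptotic equivalence and contiguity of random graphs with hidden types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson's criteria for asymptotic equivalence and contiguity of two random
graphs compare their edge probabilities one by one. We show that random edge
probabilities may first be averaged, conditionally on all the other edges.
For sparse inhomogeneous random graphs, this replaces an $L^2$ distance
between the kernels by a cut distance. Under an optimal tail assumption, the
resulting condition is necessary and sufficient for equivalence of all
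finitely coloured versions of the graphs.

As an application, for a large class of homogeneous kernels, the three usual
versions of the model are asymptotically equivalent if and only if the tail
of the kernel is $o(t^{-3/2})$. The previous sufficient condition was
$o(t^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In many random graph models, the edges are independent only when the types,
weights or positions of the vertices have been fixed. These are not part of
the graph, so two such models may be much harder to tell apart than their
edge probabilities suggest. This paper is about how much harder. We use the
following two notions; limits are taken as $n\to\infty$ unless we say
otherwise.

\begin{definition}
Let $X_n$ and $X_n'$ be random elements of the same measurable space, which
may depend on $n$.
\begin{enumerate}
\item They are \emph{asymptotically equivalent}, $X_n\cong X_n'$, if
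\[
\dtv(X_n,X_n'):=\sup_A|\P(X_n\in A)-\P(X_n'\in A)|\to0.
\]
\item $X_n$ is \emph{contiguous} to $X_n'$, $X_n\cont X_n'$, if
$\P(X_n'\in A_n)\to0$ implies $\P(X_n\in A_n)\to0$, for all measurable sets
$A_n$.
\end{enumerate}
\end{definition}

Let $\pp=(p_i)_1^N$, $N\le\infty$, be a random vector of probabilities. We
write $X\sim\Be(\pp)$ if, given $\pp$, the coordinates of $X$ are independent
indicators with means $p_i$. Random graphs are obtained by indexing the
coordinates by pairs of vertices. Put
\[
\rho(p,p'):=\bigl(\sqrt p-\sqrt{p'}\bigr)^2
 +\bigl(\sqrt{1-p}-\sqrt{1-p'}\bigr)^2.
\]
Janson \cite[Theorem 2.9]{J} proved that $X_n\sim\Be(\pp_n)$ and
$X_n'\sim\Be(\pp_n')$ are asymptotically equivalent if
\begin{equation}\label{janson}
\sum_i\rho(p_{ni},p_{ni}')=o_p(1),
\end{equation}
and that $X_n\cont X_n'$ if the sum is $O_p(1)$ and a condition on the ratios
of the probabilities holds. For deterministic probabilities the conditions
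are also necessary \cite[Theorem 2.2]{J}, the contiguity part being due to
Oosterhoff and van Zwet \cite{OZ}. For random probabilities they can be far
from necessary, even in very simple models.

\begin{example}\label{Ecircle}
Place $n$ vertices independently and uniformly on a circle of length $1$, and
let $1/n\le a_n\le1/2$. Join two vertices with probability $2/n$ if their
distance is less than $a_n$, and with probability $1/n$ otherwise. If we
compare this graph with $G(n,1/n)$, the sum in \eqref{janson} is of order
$na_n$, so the criterion never applies. Nevertheless, by Theorem~\ref{Tcut}
below, the two graphs are asymptotically equivalent if and only if
$a_n=o(n^{-1/2})$. In other words, the extra edges cannot be detected until
they can be detected by counting all edges.
\end{example}

Our first results, Theorems \ref{Tineq} and \ref{Tmain}, hold in the full
generality of Janson's theorem and strengthen it: each probability may be
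replaced by its conditional expectation given the other coordinates of the two
samples. We then estimate these conditional expectations for the inhomogeneous
random graphs of Bollob\'as, Janson and Riordan \cite{BJR} with i.i.d.\ types.
The outcome, Theorem~\ref{Tkernel}, is that it suffices to compare the numbers
of edges between two sets of types at a time.

For deterministic probabilities, the total variation distance has recently
been determined up to constant factors by Smirnov \cite{S} and by Avital,
Kontorovich, Vershynin and Zou \cite{AKVZ}; Theorem~\ref{Tineq} extends
Smirnov's upper bound to arbitrary mixtures. For mixtures with a bounded
number of components, Feng, Fu, Yang and Zhang \cite{FFYZ} give an
approximation algorithm. The question of when two kernels yield similar sparse
graphs was studied by Bollob\'as and Riordan \cite{BR}. Total variation and
contiguity results that exploit hidden types usually compare a model with an
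Erd\H os--R\'enyi graph, see for example \cite{MNS,BBN,LR}. Here both models
may be inhomogeneous, and the graph may carry substantial information about
the types.

The results are stated in Section~\ref{Sresults} and illustrated in
Section~\ref{Sex}. Section~\ref{Smore} collects some lemmas, and
Section~\ref{Spf} contains the proofs.

\section{Results}\label{Sresults}

We begin with general vectors of indicators. Let $\pp$ and $\pp'$ be random
vectors in $[0,1]^N$, $N\le\infty$, and let $Y$ be any random variable on the
same probability space. We think of $Y$ as side information; it may be
constant. Given $(\pp,\pp',Y)$, let $X=(I_i)\sim\Be(\pp)$ and
$X'=(I_i')\sim\Be(\pp')$ be independent. We write $q_i:=1-p_i$ and
$q_i':=1-p_i'$, and use the convention $0/0=0$.

\begin{definition}\label{DU}
Let $\cF_i$ be the $\sigma$-field generated by $Y$ and all $(I_j,I_j')$ with
$j\ne i$. Define
\begin{gather*}
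a_i:=\E(p_iq_i'\mid\cF_i),\qquad b_i:=\E(p_i'q_i\mid\cF_i),\qquad
U_i:=\frac{b_i-a_i}{a_i+b_i}\,\ett{I_i\ne I_i'},\\
\|U\|:=\Bigl(\sum_iU_i^2\Bigr)^{1/2},\qquad
R(\pp,\pp'\mid Y):=\E(\|U\|\mid Y).
\end{gather*}
\end{definition}

Note that $b_i-a_i=\E(p_i'-p_i\mid\cF_i)$, and that $a_i$ and $b_i$ are the
conditional probabilities of $(I_i,I_i')=(1,0)$ and $(0,1)$, respectively.

\begin{theorem}\label{Tineq}
For all $\pp$, $\pp'$ and $Y$,
\begin{equation}\label{ineq}
\dtv\bigl((X,Y),(X',Y)\bigr)\le\E\min\Bigl(1,\frac\pi2R(\pp,\pp'\mid Y)\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{Rrho}
R(\pp,\pp'\mid Y)^2\le\sum_i\E\Bigl(\frac{(a_i-b_i)^2}{a_i+b_i}\Bigm|Y\Bigr)
\le2\sum_i\E\bigl(\rho(p_i,p_i')\mid Y\bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{Tmain}
Let $\pp_n,\pp_n',Y_n,X_n,X_n'$ be as above for each $n$.
\begin{enumerate}
\item If $R(\pp_n,\pp_n'\mid Y_n)=o_p(1)$, then $(X_n,Y_n)\cong(X_n',Y_n)$,
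and thus $X_n\cong X_n'$.
\item Suppose that $\pp_n'=(1-t)\pp_n+t\rr_n$, where $t\in(0,1)$ is fixed and
$\rr_n$ is a random vector of probabilities. If
$R(\pp_n,\rr_n\mid Y_n)=O_p(1)$, then $(X_n,Y_n)\cont(X_n',Y_n)$, and thus
$X_n\cont X_n'$.
\end{enumerate}
\end{theorem}

\begin{remark}
Janson's theorem is the case $Y_n=(\pp_n,\pp_n')$, where nothing is hidden.
For equivalence this is immediate from \eqref{Rrho}. For contiguity, his
ratio condition serves to reduce, at an arbitrarily small cost in total
variation, to the case $p_i\le Cp_i'$ and $q_i\le Cq_i'$ with $C>1$. Then
$\pp'$ has the form in (ii) with $t=1-1/C$, and
$\rho(p_i,r_i)=O(\rho(p_i,p_i'))$ by \cite[(2.4)]{J}.
\end{remark}

\begin{remark}\label{Rsmirnov}
For deterministic $\pp,\pp'$ and finite $N$, Smirnov \cite{S} proved that
$\dtv(X,X')$ is of the order $\E\min(1,\|U\|)$. For mixtures, the minimum
cannot be taken inside the expectation defining $R$; see
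Example~\ref{Ehalf}.
\end{remark}

We turn to graphs. A \emph{kernel} is a symmetric measurable function
$\gk\ge0$ on $\cS^2$, where $(\cS,\mu)$ is a probability space. If $\gk\le n$,
the graph $G(n,\gk)$ on $[n]=\{1,\dots,n\}$ has i.i.d.\ types $x_i\sim\mu$ and
edge probabilities $\gk(x_i,x_j)/n$. A \emph{$k$-colouring} is a measurable
map $\chi:\cS\to[k]$, and $G^\chi(n,\gk)$ denotes $G(n,\gk)$ together with the
colours $\chi(x_1),\dots,\chi(x_n)$. For sequences of kernels, $(\cS,\mu)$ may
depend on $n$.

\begin{definition}
With $\gk(A,B):=\int_{A\times B}\gk\,d\mu^2$, let
\begin{align*}
\rc(\gk,\gk')&:=\sup_{A,B\subseteq\cS}
 \Bigl(\sqrt{\gk(A,B)}-\sqrt{\gk'(A,B)}\Bigr)^2,\\
\cn{\gk-\gk'}&:=\sup_{A,B\subseteq\cS}|\gk(A,B)-\gk'(A,B)|.
\end{align*}
\end{definition}

The second quantity is the usual cut norm. The first is at most
$\int(\sqrt\gk-\sqrt{\gk'})^2\,d\mu^2$, and is often much smaller. If
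$\gk'\le0.9n$, then $n$ times this integral is of the same order as the
expectation of the sum in \eqref{janson}.

\begin{theorem}\label{Tkernel}
Let $\gk_n\le n$ and $\gk_n'\le0.9n$ be kernels such that, for some constant
$K$ and all $n$, $x$ and $t>0$,
\begin{equation}\label{tail}
\mu\{y:\gk_n(x,y)+\gk_n'(x,y)>t\}\le Kt^{-3/2}.
\end{equation}
\begin{enumerate}
\item $G^{\chi_n}(n,\gk_n)\cong G^{\chi_n}(n,\gk_n')$ for every $k$ and every
sequence of $k$-colourings $\chi_n$ if and only if $n\rc(\gk_n,\gk_n')\to0$.
\item Suppose also that $\gk_n\le C\gk_n'$ for a constant $C$. Then
$G^{\chi_n}(n,\gk_n)\cont G^{\chi_n}(n,\gk_n')$ for every $k$ and every
sequence of $k$-colourings $\chi_n$ if and only if $n\rc(\gk_n,\gk_n')=O(1)$.
\end{enumerate}
In particular, the conditions are sufficient for the uncoloured graphs.
\end{theorem}

The assumption \eqref{tail} is optimal. If $K$ is replaced by any function of
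$t$ that tends to infinity, then $n\rc\to0$ does not even prevent the
uncoloured graphs from being asymptotically singular; see
Example~\ref{Esharp}.

For kernels that are bounded above and below, the cut norm is enough, and
there is a Lipschitz bound.

\begin{theorem}\label{Tcut}
Let $0<c<M<\infty$, and consider kernels with values in $[c,M]$. For $n\ge2M$,
\begin{equation}\label{cut}
\dtv\bigl(G(n,\gk),G(n,\gk')\bigr)\le C(c,M)\sqrt n\,\cn{\gk-\gk'}.
\end{equation}
If $\sqrt n\,\cn{\gk_n-\gk_n'}=O(1)$, then $G(n,\gk_n)$ and $G(n,\gk_n')$ are
mutually contiguous. If $\gk_n\le\gk_n'$, then the graphs are asymptotically
equivalent if and only if $\sqrt n\int(\gk_n'-\gk_n)\,d\mu^2\to0$, and
mutually contiguous if and only if this quantity is bounded.
\end{theorem}

Since rearranging the types does not change the graph, the cut norm in
\eqref{cut} may be replaced by the cut distance $\delta_\square(\gk,\gk')$. The
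last statement shows that the factor $\sqrt n$ is optimal. For comparison,
the bound that the counting lemma gives for general graphons has a factor
exponential in $n^2$; see \cite[Chapter 10]{L}.

Finally, let $\gk$ be a fixed, possibly unbounded, kernel. Let
$h:[0,\infty]\to[0,1]$ be measurable with $h(u)=u+O(u^2)$, and let $G_h(n,\gk)$
have i.i.d.\ types and edge probabilities $h(\gk(x_i,x_j)/n)$. The three usual
choices are
\begin{equation}\label{three}
h(u)=\min(u,1),\qquad h(u)=1-e^{-u},\qquad h(u)=u/(1+u).
\end{equation}
By \cite[Example 3.2]{J}, the choice of $h$ is asymptotically irrelevant if
$\mu^2\{\gk>t\}=o(t^{-2})$ as $t\to\infty$. Call $\gk$ \emph{tame} if $\cS$ has
a finite measurable partition $\{\cS_a\}$ such that, on each
$\cS_a\times\cS_b$, $\gk$ is either bounded or bounded away from $0$. This holds
if $\inf\gk>0$, and also if $\cS$ is a compact metric space and
$\gk:\cS^2\to[0,\infty]$ is continuous.

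\begin{corollary}\label{C32}
Let $\gk$ be a tame kernel. If
\begin{equation}\label{o32}
\sup_x\mu\{y:\gk(x,y)>t\}=o(t^{-3/2})\qquad\text{as }t\to\infty,
\end{equation}
then all the graphs $G_h(n,\gk)$ are asymptotically equivalent. Conversely,
suppose that $\gk$ is integrable and that the distribution of $\gk(x,\cdot)$
does not depend on $x$. If two of the three versions \eqref{three} are
asymptotically equivalent, then \eqref{o32} holds.
\end{corollary}

\begin{remark}
We do not obtain a necessary and sufficient condition for uncoloured graphs in
general. The conditions of Theorem~\ref{Tkernel} are not necessary for them:
types can be rearranged, and, less trivially, a symmetric two-block model
below the Kesten--Stigum threshold is contiguous to an Erd\H os--R\'enyi graph
\cite{MNS}. We do not know whether tameness is needed in Corollary~\ref{C32},
nor the exact contiguity criterion when $\gk_n/\gk_n'$ is unbounded. Note also
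that \eqref{tail} forces bounded expected degrees, so Corollary~\ref{C32} does
not supersede the results of \cite{J} on unbounded kernels of rank one.
\end{remark}

\section{Examples}\label{Sex}

\begin{example}
Let the pairs $(p_i,p_i')$ be independent with $\E p_i=\E p_i'$, and let $Y$ be
constant. Then $a_i=b_i$, so \eqref{ineq} gives the correct value
$\dtv(X,X')=0$, however large $\sum_i\rho(p_i,p_i')$ is. This includes the case
of uniform $p_i$ and $p_i'=1/2$, which is given in \cite{J} as an obstacle to
necessary conditions.
\end{example}

\begin{example}\label{Ehalf}
Let $N$ be odd, let $\pp$ be uniform on the vectors in $\{0,1\}^N$ with a
majority of ones, let $p_i'=1-p_i$, and let $Y$ be constant. Then
$\dtv(X,X')=1$. However, $a_i=b_i=1/2$ for every $i$ unless
$\sum_ip_i=(N+1)/2$, so $U=0$ with probability $1-O(N^{-1/2})$. Hence the
assumption in Theorem~\ref{Tmain}(i) cannot be weakened to $\|U\|=o_p(1)$.
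\end{example}

\begin{example}
Let $\cS$ be the $d$-dimensional torus and $\gk(x,y)=|x-y|^{-\alpha}$, where
$0<\alpha<d$. The tail of $\gk$ is of order $t^{-d/\alpha}$. By
Corollary~\ref{C32}, the three versions \eqref{three} are asymptotically
equivalent if and only if $\alpha<2d/3$, while \cite{J} covers $\alpha<d/2$. For
$d/2<\alpha<2d/3$ there are about $n^{2-d/\alpha}$ pairs whose edge
probabilities in the three versions differ by a constant, so the graphs would
be asymptotically singular if the positions were shown.
\end{example}

\begin{example}\label{Esharp}
Let $\Omega(t)\ge1$ with $\Omega(t)\to\infty$ as $t\to\infty$. Divide $[0,1]$
into intervals $A_1,B_1,A_2,B_2,\dots$ of equal length $b=\omega_nn^{-3/2}$,
where $\omega_n\to\infty$ slowly. Let $\gk_n=1+n/2$ on all $A_j\times B_j$ and
$B_j\times A_j$, and $\gk_n=1$ elsewhere. Obtain $\gk_n'$ by adding
$n\omega_n^{-3/2}$ on all $A_j\times A_j$.

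The left side of \eqref{tail} is at most $2b$ for $t\ge2$ and vanishes for
$t\ge2n$. It is thus at most $3\Omega(t)t^{-3/2}$ for large $n$, if $\omega_n$
grows slowly enough. The rows of $\gk_n'-\gk_n$ have integrals at most
$\theta:=(n\omega_n)^{-1/2}$, so
\[
0\le\gk_n'(A,B)-\gk_n(A,B)\le\theta\sqrt{\mu(A)\mu(B)}\le\theta\sqrt{\gk_n(A,B)}.
\]
Hence $n\rc(\gk_n,\gk_n')\le n\theta^2\to0$.

The rows of $\gk_n-1$ have integrals $nb/2\to0$, and its support is bipartite.
Hence the expected number of triangles in $G(n,\gk_n)$ is bounded. In
$G(n,\gk_n')$, let $\xi_j$ indicate that exactly two vertices have types in
$A_j$, exactly one has its type in $B_j$, and the three form a triangle. Then
$\sum_j\E\xi_j$ is of order $b^{-1}(nb)^3\omega_n^{-3/2}=\omega_n^{1/2}$, and
$\E\xi_j\xi_l=(1+o(1))\E\xi_j\E\xi_l$ uniformly for $j\ne l$. By Chebyshev's
inequality, the number of triangles tends to infinity in probability.
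Consequently, $\dtv(G(n,\gk_n),G(n,\gk_n'))\to1$.
\end{example}

\section{More on swaps and kernels}\label{Smore}

For an event $A\subseteq\{0,1\}^N$ that depends on finitely many coordinates,
let $F(\vv):=\P(\xi\in A)$, where $\xi\sim\Be(\vv)$ and $\vv$ is deterministic.
This is a multilinear polynomial. The following bounds are standard; the
second is the level-$1$ inequality, cf.\ \cite{OD}.

\begin{lemma}\label{Lgrad}
Let $0<\eta<1$, and suppose that $v_i\in\{\eta,1-\eta\}$ for all $i$ in a set
$\cD$. Then, at $\vv$,
\[
\Bigl(\sum_{i\in\cD}(\partial_iF)^2\Bigr)^{1/2}\le
\min\biggl(\frac1{2\sqrt{\eta(1-\eta)}},\
 \frac{F\sqrt{\log(1/F)}}{\eta(1-\eta)}\biggr).
\]
\end{lemma}

\begin{proof}
We may assume that $\cD$ is finite. Let $V=\sum_{i\in\cD}c_i(\xi_i-v_i)$ with
$\sum c_i^2=1$. Then $\E V=0$, $\E V^2=\eta(1-\eta)$ and
$\E(V;\xi\in A)=\eta(1-\eta)\sum c_i\partial_iF$. The first bound follows from
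the Cauchy--Schwarz inequality. If $F>0$, Jensen's inequality and Hoeffding's
lemma give $\lambda\E(V\mid\xi\in A)\le\lambda^2/8+\log(1/F)$ for all
$\lambda>0$, which yields the second. The case $F=0$ is trivial.
\end{proof}

Now let $Z=(I_i,I_i')_i$ be any random sequence of pairs of indicators. Let
$a_i$ and $b_i$ be the conditional probabilities of $Z_i=(1,0)$ and $Z_i=(0,1)$
given the other pairs, and define $U_i$ as in Definition~\ref{DU}. Let $Z^t$ be
obtained from $Z$ by swapping the two entries of each pair with probability
$t$, independently of each other and of $Z$. Let $X_t$ be the vector of first
entries of $Z^t$. For a function $\phi$ of such sequences, let
$\nabla_i\phi(z)$ be its value with $z_i$ set to $(1,0)$ minus its value with
$z_i$ set to $(0,1)$.

\begin{lemma}\label{Lswap}
If $\phi$ depends on finitely many pairs, then
\[
\frac{d}{dt}\E\phi(Z^t)=\E\sum_iU_i\nabla_i\phi(Z^t).
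\]
\end{lemma}

\begin{proof}
Differentiating with respect to the swap probability of each pair gives
$\sum_i\E\bigl((I_i'-I_i)\nabla_i\phi(Z^t)\bigr)$. Here $\nabla_i\phi(Z^t)$
depends only on the other pairs and their swaps. Given these, both $I_i'-I_i$
and $U_i$ have conditional expectation $b_i-a_i$.
\end{proof}

In the rest of the section, $\gk,\gk'\le n$ are two kernels, $n\ge2$, and
\[
w:=\gk+\gk',\qquad\Delta:=\gk'-\gk,\qquad\rc:=\rc(\gk,\gk').
\]
We write $w(f,g):=\int w(x,y)f(x)g(y)\,d\mu^2$, and similarly for $\Delta$. The
function $(D,S)\mapsto D^2/S$ is convex and homogeneous on $\{|D|\le S\}$, and
hence subadditive, also for integrals. For $u,v\ge0$,
\begin{equation}\label{psi}
(\sqrt u-\sqrt v)^2\le(u-v)^2/(u+v)\le2(\sqrt u-\sqrt v)^2.
\end{equation}
A function with values in $[0,1]$ is an average of the indicators of its level
sets. Hence, if $0\le f,g\le1$,
\begin{equation}\label{fg}
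\frac{\Delta(f,g)^2}{w(f,g)}\le2\rc,\qquad
|\Delta(f,g)|\le\cn\Delta\le\bigl(2\rc\,w(1,1)\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{Lcount}
Suppose that $\sup_x\int w(x,y)\,d\mu(y)\le\Lambda$, and let $A,B\subseteq\cS$.
Let $V$ be the number of ordered pairs $(i,j)$ such that $x_i\in A$, $x_j\in B$
and $ij$ is an edge of $G(n,\gk)$. Define $V'$ similarly for $\gk'$. If
$d:=\dtv(V,V')<1$, then
\[
\sqrt{n-1}\,\Bigl|\sqrt{\gk(A,B)}-\sqrt{\gk'(A,B)}\Bigr|
\le\sqrt{2+4\Lambda}\,\frac{\sqrt d}{1-\sqrt d}.
\]
\end{lemma}

\begin{proof}
We have $m:=\E V=(n-1)\gk(A,B)$. The contribution $V_{ij}$ of the pair $\{i,j\}$
is at most $2$, disjoint pairs contribute independently, and
$\E V_{ij}V_{il}\le2\Lambda\E V_{ij}/n$ for $l\ne i,j$. Thus
$\operatorname{Var}V\le(2+4\Lambda)m$, and similarly for $V'$ and $m':=\E V'$.
With a maximal coupling of $V$ and $V'$,
\[
|m-m'|\le\sqrt d\,\|V-V'\|_2\le
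\sqrt d\,\bigl(|m-m'|+\sqrt{2+4\Lambda}\,(\sqrt m+\sqrt{m'})\bigr),
\]
and the result follows.
\end{proof}

For the next three lemmas, assume that $w$ satisfies the bound in
\eqref{tail}. Constants $C$ depend on $K$ only, unless we say otherwise, and
may change from line to line. Since $w\le2n$, we have, uniformly in $x$,
\begin{equation}\label{moments}
\int w(x,\cdot)^{4/3}\,d\mu\le C,\quad
\int w(x,\cdot)^{3/2}\,d\mu\le C\log n,\quad
\int w(x,\cdot)^2\,d\mu\le C\sqrt n.
\end{equation}
For a multigraph $Q$ with $e(Q)$ edges, let $\tau(Q)$ be the integral of
$\prod_{uv\in Q}w(x_u,x_v)$ over all the types. Let $w^{(\ell)}(x,y)$ be the
corresponding integral for a path of length $\ell$ whose endpoints have the
fixed types $x$ and $y$.

\begin{lemma}\label{Lhom}
We have $w^{(\ell)}\le C^\ell\sqrt n$ for $\ell\ge2$. If $Q$ is a connected
simple graph, then $\tau(Q)\le C^{e(Q)}\tau_0$, where
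\begin{enumerate}
\item $\tau_0=\log^2n$ if $Q$ has at most one cycle, and this holds also with
the type of one vertex fixed;
\item $\tau_0=\sqrt n\log^2n$ if $Q$ has exactly two independent cycles.
\end{enumerate}
If $Q$ is a connected unicyclic graph with one edge of the cycle doubled, then
$\tau(Q)\le C^{e(Q)}n$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{moments}, $w^{(2)}\le C\sqrt n$.
The integrand of $w^{(3)}$ is a product $f_1f_2f_3$ of three factors, and equals
$\prod_{a<b}(f_af_b)^{1/2}$. Each $(f_af_b)^{3/2}$ has integral at most
$C\log^2n$, so H\"older's inequality gives $w^{(3)}\le C\log^2n$. Further,
$\sup w^{(\ell+1)}\le C\sup w^{(\ell)}$, and integrating out a leaf costs a
factor $C$. This proves the first claim and (i).

In (ii), remove leaves until none is left. The remaining graph contains a
path of length at least $2$, possibly closed, whose inner vertices have degree
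$2$ and whose removal leaves a connected unicyclic graph. This path costs
$C^\ell\sqrt n$, and we apply (i). For the last claim, the doubled edge and the
rest of the cycle each cost a factor of order $\sqrt n$.
\end{proof}

The next lemma says that a vertex's type is only mildly constrained by the
types at distance four from it. Let $T$ be a rooted tree of height at most
$4$. Give the root type $x$, and let $\yy$ be the types of the vertices at
depth $4$. Let $M_T(x,\yy)$ be the integral of $\prod_{uv\in T}w(x_u,x_v)$ over
the remaining types. Densities are with respect to powers of $\mu$.

\begin{lemma}\label{Ltree}
There is a probability density $W_T$ such that
$M_T(x,\yy)\le C^{e(T)}W_T(\yy)$ for all $x$ and $\yy$.
\end{lemma}

\begin{proof}
For $1\le j\le4$, define $M_T$ in the same way with $j$ in place of $4$, and let
$q(j)=4/(4-j)$. We show by induction that there is a probability density $W$,
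bounded away from $0$ and $\infty$, with
\begin{equation}\label{renyi}
\sup_x\|M_T(x,\cdot)/W\|_{L^{q(j)}(W)}\le C_j^{e(T)}.
\end{equation}
For $j=4$ the norm is the supremum, and this is the lemma. The branches at the
root involve disjoint sets of variables, so we may multiply their densities
and their norms. It thus suffices to treat a root with one child. For $j=1$,
take $W=1$ and use \eqref{moments}.

For the step from $j$ to $j+1$, let $T'$ be the subtree rooted at the child and
$W'$ its density. Let $q=q(j)$ and $r=q(j+1)$, so that $1/r=1/q-1/4$. Put
\[
f_z:=C_j^{-e(T')}M_{T'}(z,\cdot)/W',\qquad V:=\int f_z^q\,d\mu(z).
\]
Then $\int f_z^qW'\le1$ for every $z$, and so $\int VW'\le1$. H\"older's
inequality, with weights $1/r$, $3/4-1/r$ and $1/4$, and \eqref{moments} give
\[
g_x:=\int w(x,z)f_z\,d\mu(z)
\le C\Bigl(\int w(x,z)^{4/3}f_z^q\,d\mu(z)\Bigr)^{1/r}V^{1/4}.
\]
Let $W$ be the probability density proportional to $(1+V)W'$. The normalizing
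constant lies in $[1,2]$, so $M_T(x,\cdot)/W\le2C_j^{e(T')}g_x/(1+V)$. If
$r=\infty$, then $g_x/(1+V)\le C$. Otherwise $r\in\{2,4\}$, so $r/4\le r-1$ and
\[
\int\Bigl(\frac{g_x}{1+V}\Bigr)^rW
\le C\int w(x,z)^{4/3}\Bigl(\int f_z^qW'\Bigr)d\mu(z)\le C.
\]
This proves \eqref{renyi} for $j+1$.
\end{proof}

We will sum over the trees $T$ of height at most $4$ with vertices in $[n]$ and
a given root. For every constant $\lambda$,
\begin{equation}\label{treesum}
\sum_T(\lambda/n)^{e(T)}\le C(\lambda).
\end{equation}
Indeed, the sums $s_j$ for height at most $j$ satisfy $s_0=1$ and
$s_{j+1}\le(1+\lambda s_j/n)^n\le e^{\lambda s_j}$.

\begin{lemma}\label{Lcycle}
Let $J$ be a connected unicyclic graph with at most $9$ edges, one of which is
$12$. If $0\le g_{uv}\le w$ and $0\le f_v\le1$, then
\[
\biggl|\int\Delta(x_1,x_2)\prod_{uv\in J-12}g_{uv}(x_u,x_v)
\prod_{v\in V(J)}f_v(x_v)\,d\xx\biggr|\le C\sqrt{n\rc}.
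\]
\end{lemma}

\begin{proof}
By \eqref{fg}, it suffices to prove the bound $C\sqrt n\,\cn\Delta$. If $12$ is
not on the cycle, then $J-12$ has two components, one of them a tree. The
integral is then $\Delta(f,g)$, where $f,g\ge0$ and
$\sup f\sup g\le C\log^2n$ by Lemma~\ref{Lhom}(i), and \eqref{fg} applies.

Otherwise the cycle is $1,v_1,\dots,v_m,2$, with $m\ge1$. Integrate out the
pendant trees, which gives bounded factors, and then $v_2,\dots,v_m$. The
integral becomes $\int\Delta(x,y)\langle\xi(x),\zeta(y)\rangle\,d\mu^2$, where
the inner product in $L^2(\mu)$ is the integral over $x_{v_1}$, and
\[
0\le\xi(x)\le Cw(x,\cdot),\qquad0\le\zeta(y)\le Cw^{(m)}(y,\cdot).
\]
By Lemma~\ref{Lhom}, $\|\xi(x)\|^2,\|\zeta(y)\|^2\le C\sqrt n$. Grothendieck's
inequality (see \cite{AN}) says that, with a universal constant $K_G$,
\[
\Bigl|\sum_{a,b}d_{ab}\langle\xi_a,\zeta_b\rangle\Bigr|
\le4K_G\max_{A,B}\Bigl|\sum_{a\in A,\,b\in B}d_{ab}\Bigr|
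\]
for every real matrix $(d_{ab})$ and all vectors $\xi_a,\zeta_b$ in the unit
ball of a Hilbert space. The result follows by approximating $\xi$ and $\zeta$
by functions with finitely many values.
\end{proof}

\section{Proofs}\label{Spf}

The first proof adapts the interpolation proofs of the $L^1$ Poincar\'e
inequality on the discrete cube \cite{BL,IHV}; see also \cite{T}. Passing to a
pair of samples and to the set where they disagree is as in \cite{S}, and
swaps of single coordinates are used in a related way for knockoffs in
\cite{BCS}.

\begin{proof}[Proof of Theorem~\ref{Tineq}]
For \eqref{ineq}, we condition on $Y$ and use the notation of
Lemma~\ref{Lswap}. Let $A$ depend on finitely many coordinates, and let $\phi$
indicate that the vector of first entries lies in $A$. Then
\[
\E(\nabla_i\phi(Z^t)\mid Z)=\partial_iF\bigl((1-t)X+tX'\bigr).
\]
The vector $U$ is supported on $\cD:=\{i:I_i\ne I_i'\}$, and on $\cD$ the
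coordinates of $(1-t)X+tX'$ are $t$ or $1-t$. Lemmas \ref{Lswap} and
\ref{Lgrad} and the Cauchy--Schwarz inequality give
\[
\Bigl|\frac d{dt}\P(X_t\in A)\Bigr|\le\frac{\E\|U\|}{2\sqrt{t(1-t)}}.
\]
Since every event can be approximated by such $A$, integration yields
\begin{equation}\label{arcsin}
\dtv(X,X_t)\le\arcsin\bigl(\sqrt t\bigr)\E\|U\|.
\end{equation}
Taking $t=1$ and averaging over $Y$, we obtain \eqref{ineq}.

The first inequality in \eqref{Rrho} holds because
$\E(U_i^2\mid\cF_i)=(a_i-b_i)^2/(a_i+b_i)$. The second follows from convexity,
\eqref{psi} and the identity
$(\sqrt{pq'}-\sqrt{p'q})^2=1-(1-\rho(p,p')/2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Part (i) is immediate from \eqref{ineq}. For (ii), we first prove the following
claim, which is in the spirit of reverse hypercontractivity \cite{OD}. For all
$\eps,t\in(0,1)$ and $\Lambda<\infty$ there is $\delta>0$ such that, in the
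setting of Lemma~\ref{Lswap},
\begin{equation}\label{claim}
\E\|U\|\le\Lambda\ \text{ and }\ \P(X\in A)>\eps
\quad\Longrightarrow\quad\P(X_t\in A)\ge\delta.
\end{equation}

By approximation, we may assume that $A$ depends on finitely many coordinates.
Choose $0<\eta<\min(t,1-t)$ with $\Lambda\arcsin\sqrt\eta\le\eps/2$. For
$z=(x_i,x_i')_i$, let $g(z):=F((1-\eta)x+\eta x')$. With
$s:=(t-\eta)/(1-2\eta)\in(0,1)$, we have, using \eqref{arcsin},
\[
\E g(Z)=\P(X_\eta\in A)\ge\eps/2,\qquad\E g(Z^s)=\P(X_t\in A).
\]
Let $\cD=\{i:x_i\ne x_i'\}$. For $i\in\cD$ we have
$\nabla_ig=(1-2\eta)\partial_iF$, so Lemma~\ref{Lgrad} gives
\[
\Bigl(\sum_{i\in\cD}(\nabla_ig)^2\Bigr)^{1/2}\le\eta^{-1}g\sqrt{\log(e/g)}.
\]
Moreover, swapping one pair changes $g$ by a factor in $[\eta,1/\eta]$.

For $B>1$, let $\varphi(v):=(B-\sqrt{\log(e/v)})_+$, with $\varphi(0)=0$. Since
$v\sqrt{\log(e/v)}$ is increasing on $(0,1]$, we have
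$|\varphi'(v)|\le(2\eta g\sqrt{\log(e/g)})^{-1}$ for $\eta g\le v\le1$. Hence
$\phi:=\varphi\circ g$ satisfies $\sum_{i\in\cD}(\nabla_i\phi)^2\le\eta^{-4}$.
This is also true where $g=0$, since the sum then vanishes. Swaps do not change
$\cD$, and $\P(g(Z)\ge\eps/4)\ge\eps/4$. Thus Lemma~\ref{Lswap} gives
\[
\E\phi(Z^s)\ge\E\phi(Z)-\Lambda\eta^{-2}
\ge\frac\eps4\Bigl(B-\sqrt{\log(4e/\eps)}\Bigr)-\Lambda\eta^{-2}\ge1,
\]
if $B$ is large enough. Since $\varphi(v)\le Be^{B^2}v$, the claim holds with
$\delta=B^{-1}e^{-B^2}$.

Now apply \eqref{claim}, conditionally on $Y_n$, to samples from $\Be(\pp_n)$
and $\Be(\rr_n)$. Then $(X_t,Y_n)$ is distributed as $(X_n',Y_n)$, so Markov's
inequality gives
\[
\P((X_n,Y_n)\in A_n)\le\eps+\P\bigl(R(\pp_n,\rr_n\mid Y_n)>\Lambda\bigr)
+\delta^{-1}\P((X_n',Y_n)\in A_n).
\]
If the last probability tends to $0$, let $n\to\infty$, then
$\Lambda\to\infty$, and then $\eps\to0$.
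\end{proof}

We next specialize to two graphs $G(n,\gk)$ and $G(n,\gk')$ with the same
types, where $\min(\gk,\gk')\le0.9n$. Let $Y$ be the vector of colours under a
$k$-colouring $\chi$. The \emph{state} of a pair of vertices is the pair of its
two edge indicators. Let $\pi_s(x,y)$ be the probability of state $s$ when the
types are $x$ and $y$. A \emph{configuration} $\gam$ assigns a colour $\gam_v$
to each vertex and a state $\gam_{uv}$ to each pair other than $12$. Given the
types $\xx$, it has probability
\[
L_\gam(\xx):=\prod_v\ett{\chi(x_v)=\gam_v}\prod_{uv\ne12}\pi_{\gam_{uv}}(x_u,x_v).
\]
For a function $L\ge0$ of $\xx$, let
\[
D(L):=\int\Delta(x_1,x_2)L\,d\xx,\qquad S(L):=\int w(x_1,x_2)L\,d\xx,
\]
so that $|D(L)|\le S(L)$. Write $D_\gam:=D(L_\gam)$ and $S_\gam:=S(L_\gam)$.

If $p\le0.9$, then $pq'+p'q$ is at least $p'/10$ and at least $|p-p'|$. Hence
$p+p'\le21(pq'+p'q)$, and by symmetry this also holds if $p'\le0.9$. On the
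event that the configuration is $\gam$, we therefore have
$b_{12}-a_{12}=D_\gam/(n\P(\gam))$ and $a_{12}+b_{12}\ge S_\gam/(21n\P(\gam))$.
Consequently,
\begin{equation}\label{reduce}
\E\|U\|^2=\binom n2\E U_{12}^2\le11n\sum_\gam\frac{D_\gam^2}{S_\gam}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tcut}]
Use one colour. For fixed $x_3,\dots,x_n$ we have $L_\gam=L^0f(x_1)g(x_2)$, where
$f$ and $g$ are the products over the pairs containing $1$ and $2$,
respectively, and $L^0$ is the product over the other pairs. By \eqref{fg} and
$w\ge2c$,
\[
\frac{\Delta(f,g)^2}{w(f,g)}\le\frac{\cn\Delta^2}{2c}\,
\frac{(\sup f)^2(\sup g)^2}{\inf f\,\inf g}.
\]
For $n\ge2M$, checking the four states shows that
$\sum_s(\sup\pi_s)^2/\inf\pi_s\le1+C/n$, with $C=C(c,M)$. Subadditivity and
summation over the states thus give
\[
\sum_\gam\frac{D_\gam^2}{S_\gam}\le\frac{\cn\Delta^2}{2c}(1+C/n)^{2n}.
\]
Hence $\E\|U\|^2\le Cn\cn\Delta^2$, and \eqref{cut} follows from
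Theorem~\ref{Tineq}.

For contiguity, let $s=c/(2M)$ and $\gk_n'':=\gk_n'+s(\gk_n'-\gk_n)$, which
takes values in $[c/2,2M]$. Then $\gk_n'=(1-t)\gk_n+t\gk_n''$ with $t=1/(1+s)$.
The same estimate for the pair $(\gk_n,\gk_n'')$ and Theorem~\ref{Tmain}(ii)
give $G(n,\gk_n)\cont G(n,\gk_n')$, and the converse follows by symmetry.

If $\gk_n\le\gk_n'$, then $\cn\Delta=\int\Delta\,d\mu^2$, so the stated
conditions are sufficient. They are necessary by Lemma~\ref{Lcount} with
$A=B=\cS$, because contiguity implies $\limsup\dtv<1$.
\end{proof}

For unbounded kernels we cannot afford to fix the types of the neighbours of
$1$ and $2$. We integrate over all types within distance three instead, and
must then account for short cycles.

\begin{lemma}\label{Lkey}
Suppose that $w$ satisfies the bound in \eqref{tail}, and let
$\eps_n:=n^{-1/2}\log^2n$. Then, with $C=C(K,k)$,
\[
\E\|U\|^2\le C\bigl(n\rc+\sqrt{n\rc}+\eps_n\bigr).
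\]
\end{lemma}

\begin{proof}
Regard a configuration as a graph on $[n]$ whose edges are $12$ and the pairs
with state other than $00$. For a pair $e=uv$, let
$\beta_e:=1-\pi_{00}(x_u,x_v)\le w(x_u,x_v)/n$. Let $J_0$ be the graph
consisting of the edge $12$. Let $\cJ$ be the set of connected unicyclic graphs
with vertices in $[n]$ that contain $12$ and have at most $9$ edges. There are
$O(n^{m-2})$ such graphs with $m$ edges, so
\begin{equation}\label{sumJ}
\sum_{J\in\cJ}n^{1-e(J)}\le C/n.
\end{equation}

\emph{Step 1: good configurations.}
Let $J\in\cJ\cup\{J_0\}$ and $\gam\supseteq J$. Let $H$ be the set of vertices at
distance at most $3$ from $V(J)$ in $\gam$, and let $T$ be the graph formed by
the edges of $\gam$ with an endpoint in $H$. Call $\gam$ \emph{$J$-good} if $T$
consists of $J$ and vertex-disjoint trees $T_v$ rooted at the vertices
$v\in V(J)$. These trees then have height at most $4$, and $H$ is the set of
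their vertices of depth at most $3$.

Otherwise $\gam$ is \emph{$J$-bad}. Grow a breadth-first forest from $V(J)$. Some
edge of $T$ lies neither in $J$ nor in the forest. Adding to $J$ this edge and
the forest paths from its endpoints to $V(J)$, we see that a $J$-bad $\gam$
contains a connected graph $J'\supset J$ with exactly one more independent
cycle and at most $8$ more edges.

For $J$-good $\gam$, let $\cN$ be the set of non-adjacent pairs inside $H$. Let
$\tL_\gam$ be $L_\gam$ with the factors $\pi_{00}$ of the pairs in $\cN$ omitted,
and let $\tD_\gam:=D(\tL_\gam)$ and $\tS_\gam:=S(\tL_\gam)$. All of these depend on
$J$. With $\sigma:=\sum_{e\in\cN}\beta_e$,
\begin{equation}\label{LL}
(1-\sigma)\tL_\gam\le L_\gam\le\tL_\gam.
\end{equation}
The sum of $\tL_\gam$ over all $J$-good $\gam$ with a given $T$ is at most
$\prod_{uv\in T-12}w(x_u,x_v)/n$. Therefore
\[
\sum_{\gam\ J\text{-good}}S(\sigma\tL_\gam)
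\le\sum_Tn^{1-e(T)}\sum_{e\in\cN}n^{-1}\tau(T+e),
\]
and similarly with two added pairs. We apply Lemma~\ref{Lhom}, absorb the
number of choices of pairs into $C^{e(T)}$, and use \eqref{treesum} for each
$T_v$. With $\sigma_2:=\sum_{e\ne e'}\beta_e\beta_{e'}$, summed over
$e,e'\in\cN$, this gives
\begin{gather}
\sum_{\gam\ J\text{-good}}S(\sigma\tL_\gam)\le Cn^{1-e(J)}\eps_n
\qquad(J\in\cJ),\label{s1}\\
\sum_{\gam\ J_0\text{-good}}S(\sigma_2\tL_\gam)\le C\eps_n/n,\qquad
\sum_{\gam\ J_0\text{-good}}S(\sigma^2\tL_\gam)\le C/n.\label{s2}
\end{gather}
The terms $\beta_e^2$ in $\sigma^2$ are handled by the last claim of
Lemma~\ref{Lhom}.

\emph{Step 2: factorization.}
Let $\gam$ be $J$-good, and fix the types outside $H$. Let $L_\gam^0$ be the
product of the factors of $\tL_\gam$ that involve no vertex of $H$. Apart from
the edges of $J$, no factor of $\tL_\gam$ involves vertices of $H$ from two
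different trees. Integrating $\tL_\gam$ over the types in $H\setminus V(J)$ thus
gives
\[
L_\gam^0\prod_{uv\in J-12}\pi_{\gam_{uv}}(x_u,x_v)\prod_{v\in V(J)}\hat f_v(x_v).
\]
Bound the factors of tree edges by $w/n$, and the other factors in $\hat f_v$ by
$1$. By Lemma~\ref{Ltree}, $0\le\hat f_v\le(C/n)^{e(T_v)}W_{T_v}(\yy_v)$, where
$\yy_v$ is the vector of types at depth $4$ in $T_v$. We may therefore write the
expression as
\[
m_\gam\prod_{uv\in J-12}\pi_{\gam_{uv}}(x_u,x_v)\prod_{v\in V(J)}f_v(x_v),
\qquad m_\gam:=L_\gam^0\prod_v(C/n)^{e(T_v)}W_{T_v}(\yy_v),
\]
where $0\le f_v\le1$, and $m_\gam$ depends only on the types outside $H$.

Given $T$, there are at most $C^{e(T)}$ choices for the colours in $H$ and the
states on $T$. The sum of $L_\gam^0$ over the remaining choices is at most $1$,
and $\prod_vW_{T_v}$ has integral $1$. Hence $\sum_\gam\int m_\gam\le C$, by
\eqref{treesum}. For $J_0$, subadditivity and \eqref{fg} now give
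\begin{equation}\label{main0}
\sum_{\gam\ J_0\text{-good}}\tD_\gam^2/\tS_\gam\le C\rc.
\end{equation}
For $J\in\cJ$, Lemma~\ref{Lcycle} with $g_{uv}=n\pi_{\gam_{uv}}$ gives
\begin{equation}\label{main1}
\sum_{\gam\ J\text{-good}}|\tD_\gam|\le Cn^{1-e(J)}\sqrt{n\rc}.
\end{equation}

\emph{Step 3: short cycles.}
We claim that
\begin{equation}\label{cycles}
\Sigma:=\sum_{J\in\cJ}\sum_{\gam\supseteq J}|D_\gam|
\le\frac Cn\bigl(\sqrt{n\rc}+\eps_n\bigr).
\end{equation}
For $J$-good $\gam$, \eqref{LL} gives
$|D_\gam|\le|\tD_\gam|+S(\sigma\tL_\gam)$, and we use \eqref{main1}, \eqref{s1} and
\eqref{sumJ}. A $J$-bad $\gam$ contains a graph $J'\supset J$ with two independent
cycles and at most $17$ edges. There are $O(n^{m-3})$ such $J'$ with $m$ edges,
and each contains a bounded number of $J$. By Lemma~\ref{Lhom}(ii),
\[
\sum_{\gam\supseteq J'}S_\gam\le n^{1-m}\tau(J')\le Cn^{2-m}\eps_n.
\]
The bad terms thus contribute at most $C\eps_n/n$, which proves
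\eqref{cycles}.

From now on, good, bad and the tildes refer to $J_0$. Let $E_\gam:=|D_\gam|$ for
bad $\gam$, and $E_\gam:=|D_\gam-\tD_\gam|$ for good $\gam$. Every bad $\gam$
contains some $J\in\cJ$, so the bad terms sum to at most $\Sigma$.

For good $\gam$, $\tL_\gam$ is the sum of $L_{\gam'}$ over all $\gam'$ obtained
from $\gam$ by assigning arbitrary states to the pairs in $\cN$. The terms in
which at least two pairs are changed sum to at most $\sigma_2\tL_\gam$. If
exactly one pair $e$ is changed, then $e$ is an edge of some $J\in\cJ$ with
$J\subseteq\gam'$, namely the union of $J_0$, $e$ and the tree paths from the
endpoints of $e$ to their roots. Since $\gam'$ and $e$ determine $\gam$, each
$\gam'$ arises in this way at most $9\,|\{J\in\cJ:J\subseteq\gam'\}|$ times. By
\eqref{s2} and \eqref{cycles},
\begin{equation}\label{errors}
\sum_\gam E_\gam\le10\Sigma+C\eps_n/n\le\frac Cn\bigl(\sqrt{n\rc}+\eps_n\bigr).
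\end{equation}

\emph{Step 4: conclusion.}
If $\gam$ is bad, then $D_\gam^2/S_\gam\le E_\gam$. If $\gam$ is good and
$\tS_\gam\le4S_\gam$, let $u=D_\gam/S_\gam\in[-1,1]$. Then
\[
\frac{D_\gam^2}{S_\gam}=2uD_\gam-u^2S_\gam
\le2E_\gam+2u\tD_\gam-\frac{u^2}4\tS_\gam
\le2E_\gam+4\frac{\tD_\gam^2}{\tS_\gam}.
\]
Let $\mathcal B$ be the set of good $\gam$ with $\tS_\gam>4S_\gam$. For these we use
$D_\gam^2/S_\gam\le E_\gam+|\tD_\gam|$. Since $\sigma\le1/4+\sigma^2$, \eqref{LL}
gives $\frac34\tS_\gam\le S_\gam+S(\sigma^2\tL_\gam)$, and thus
$\tS_\gam\le2S(\sigma^2\tL_\gam)$ on $\mathcal B$. By the Cauchy--Schwarz
inequality, \eqref{main0} and \eqref{s2},
\[
\sum_{\gam\in\mathcal B}|\tD_\gam|\le
\Bigl(\sum_{\gam\in\mathcal B}\tD_\gam^2/\tS_\gam\Bigr)^{1/2}
\Bigl(\sum_{\gam\in\mathcal B}\tS_\gam\Bigr)^{1/2}\le C\sqrt{\rc/n}.
\]
The lemma follows from these estimates, \eqref{reduce}, \eqref{main0} and
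\eqref{errors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tkernel}]
For necessity, choose $A_n,B_n$ that attain at least half of the supremum
defining $\rc(\gk_n,\gk_n')$, and colour $x$ by
$(\ett{x\in A_n},\ett{x\in B_n})$. The count in Lemma~\ref{Lcount} is a function
of the coloured graph. Equivalence gives $d\to0$ in that lemma, and contiguity
gives $\limsup d<1$. Hence $n\rc\to0$ and $n\rc=O(1)$, respectively.

Sufficiency in (i) follows from Lemma~\ref{Lkey} and Theorem~\ref{Tmain}(i). For
(ii), let $s=\min(1/C,1/20)$ and $\gk_n'':=\gk_n'+s(\gk_n'-\gk_n)$. Then
$0\le\gk_n''\le n$ and $\min(\gk_n,\gk_n'')\le\gk_n'\le0.9n$. Further,
\[
(1-s)(\gk_n+\gk_n')\le\gk_n+\gk_n''\le(1+s)(\gk_n+\gk_n').
\]
Thus the pair $(\gk_n,\gk_n'')$ satisfies \eqref{tail} with another constant,
and $\rc(\gk_n,\gk_n'')\le4\rc(\gk_n,\gk_n')$ by \eqref{psi}. By
Lemma~\ref{Lkey}, $\E\|U\|=O(1)$ for this pair. Since
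$\gk_n'=(1-t)\gk_n+t\gk_n''$ with $t=1/(1+s)$, Theorem~\ref{Tmain}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C32}]
It suffices to compare $\gk_n:=nh(\gk/n)$ with $\gk_n':=\min(\gk,n/2)$. Both are
at most $C\gk$, so \eqref{tail} holds. Further,
$|\Delta|\le C\min(\gk,n)^2/n$, so by \eqref{o32},
\[
\theta_n:=\sup_x\int|\Delta(x,y)|\,d\mu(y)
\le\frac Cn\int_0^nt\,\sup_x\mu\{\gk(x,\cdot)>t\}\,dt=o(n^{-1/2}).
\]
Let $A\subseteq\cS_a$ and $B\subseteq\cS_b$, and let $n$ be large. If $\gk\ge c>0$ on
$\cS_a\times\cS_b$, then $w(A,B)\ge c\mu(A)\mu(B)$ and
$|\Delta(A,B)|\le\theta_n\min(\mu(A),\mu(B))$. Hence
$\Delta(A,B)^2/w(A,B)\le\theta_n^2/c$. If $\gk$ is bounded on $\cS_a\times\cS_b$,
then $|\Delta|\le Cw/n$ there, and the ratio is $O(n^{-2})$. Subadditivity over
the finitely many blocks and \eqref{psi} give $n\rc\to0$, so
Theorem~\ref{Tkernel}(i) applies.

Conversely, suppose that two of the versions \eqref{three} are asymptotically
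equivalent. The row integrals of $\gk$ are bounded, so Lemma~\ref{Lcount} with
$A=B=\cS$ shows that the expected numbers of edges differ by $o(\sqrt n)$. The
three functions are pointwise ordered, and any two differ by at least a
positive constant on $[1,2]$. Hence $\mu^2\{n\le\gk\le2n\}=o(n^{-3/2})$. Summing
over dyadic intervals gives $\mu^2\{\gk>t\}=o(t^{-3/2})$, which is \eqref{o32}
since all rows have the same distribution.
\end{proof}

\end{document}
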